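# A short proof of the control theorem for ordinary Λ-adic de Rham cohomology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cais proved that the ordinary part of the integral de Rham cohomology of the tower $X_1(Np^r)$ is finite free over the Iwasawa algebra and specializes correctly to every finite level. We give a short proof of this theorem, including the rank formula. The proof uses $U_p$ modulo $p$ only through the rule $a_n\mapsto a_{pn}$ at the cusp $\infty$, and it deduces control formally from freeness. It also covers $p=2$.

## 1. The theorem

Fix a prime $p$ and an integer $N\ge1$ with $p\nmid N$ and $Np>4$. For $r\ge 1$ put
$$R_r=\mathbf Z_p[\mu_{p^r}],\qquad K_r=R_r[1/p],\qquad \Delta_r=1+p^r\mathbf Z_p,\qquad G_r=\Delta_1/\Delta_r .$$
Let $R_\infty=\bigcup R_r$, $\Lambda_{R_\infty}=\varprojlim R_\infty[G_r]$ and $\Gamma=\mathrm{Gal}(\mathbf Q_p(\mu_{p^\infty})/\mathbf Q_p)$.

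Let $X_r$ be the model of $X_1(Np^r)$ over $\mathbf Q$ with rational cusp $\infty$. Let $\mathcal X_r/R_r$ be its Katz–Mazur model, attached to the moduli problem $([\mathrm{bal.}\,\Gamma_1(p^r)]^{\mathrm{can}},[\mu_N])$. Equivalently, $\mathcal X_r$ is the normalization of the $j$-line $\mathbf P^1_{R_r}$ in $X_r\otimes K_r$. Writing $\omega$ for its relative dualizing sheaf, set
$$H_r^{\omega}=H^0(\mathcal X_r,\omega),\qquad H_r^{\mathrm{dR}}=\mathbf H^1(\mathcal X_r,\mathcal O\xrightarrow{d}\omega),\qquad H_r^{\mathcal O}=H^1(\mathcal X_r,\mathcal O).$$
These form an exact sequence
$$0\to H_r^\omega\to H_r^{\mathrm{dR}}\to H_r^{\mathcal O}\to0. \tag{1}$$
It carries a semilinear action of $\Gamma$ and linear actions of the Hecke operators $T$ and their transposes $T^*$. The group $G_r$ acts by diamond operators. Put $U=U_p$, $e=\lim U^{n!}$ and $e^*=\lim (U^*)^{n!}$.

Let $\rho:X_{r+1}\to X_r$ be the map induced by $\tau\mapsto\tau$. For $?\in\{\omega,\mathrm{dR},\mathcal O\}$ define
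$$H^?_\infty=\varprojlim_{\rho_*}\ \bigl(H_r^?\otimes_{R_r}R_\infty\bigr).$$
Finally, let
$$d=\sum_{k=3}^{p+1}\dim_{\mathbf F_p}S_k(\Gamma_1(N);\mathbf F_p)^{\mathrm{ord}} .$$

**Theorem.** *The sequence*
$$0\to e^*H_\infty^\omega\to e^*H_\infty^{\mathrm{dR}}\to e^*H_\infty^{\mathcal O}\to0$$
*is exact, and its terms are free $\Lambda_{R_\infty}$-modules of ranks $d$, $2d$, $d$. For every $r\ge1$, the natural projections identify its tensor product with $R_\infty[G_r]$ over $\Lambda_{R_\infty}$ with the $e^*$-part of $(1)\otimes_{R_r}R_\infty$. All these maps commute with $\Gamma$ and with the operators $T^*$.*

### Previous work

For odd $p$ this is Cais's theorem [3, Theorems 1.2.1 and 5.2.3], published as the main result of [4]. It is the de Rham counterpart of theorems of Hida [8] and Ohta [11]. Wake [14], Vonk [13] and Boxer–Pilloni [1] prove related control theorems for other cohomology groups: respectively, étale cohomology of the special fibre, Hyodo–Kato lattices, and coherent cohomology in varying weight.

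The simplest proof of the Theorem that I know is the one in [3, 4]. It has four steps.

1. Using Ulmer's description of the correspondence $U_p$ modulo $p$, compute $U^n$ and $(U^*)^n$ on every component of the special fibre of $\mathcal X_r$.
2. Write down an explicit inverse to restriction to an Igusa component, and verify Rosenlicht's residue conditions for it.
3. Deduce freeness from Nakajima's equivariant Deuring–Shafarevich theorem [10].
4. Deduce control from a Frobenius splitting, formulas for the degeneracy maps modulo $p$, and an injectivity lemma for Picard schemes.

### What is new

The contribution is a proof that needs none of these steps.

- Steps 1 and 2 are replaced by one chain of inclusions, (5) below, which compares $H_r^\omega$ with the lattice of forms having integral $q$-expansion. About the components not containing $\infty$, we use only that their union is connected and where it meets the component through $\infty$.
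- Step 3 is replaced by averaging over an affine étale cover.
- Step 4 is replaced by a norm computation in characteristic zero, the same for all three terms of (1).

No theorem of Hida, Ohta or Nakajima is assumed, nor any result on ordinary parts from [3, 4]. The crystalline comparison theorems of [3], published separately as [5], are not treated here.

Several ingredients have precedents. Applying an ordinary projector on the affine ordinary locus is Hida's method; see [1]. The averaging argument is Higman's projectivity criterion. Lemma 2 goes back to Serre; see [7, §5]. Edixhoven [6, §2] compares the same two lattices on $X_0(M)$ for $p\,\|\,M$, also by extending differentials from one component. We prove what we use of these.

## 2. Standard inputs

We use the following facts. We assume $N\ge5$ until §6, which gives the adjustment for $N\le4$.

**(A) The special fibre** ([9, Theorem 13.11.4, §10.9, §§12.6–12.7]). The scheme $\mathcal X_r$ is normal, projective and flat over $R_r$. It is smooth along $\infty$, with formal parameter $q$. Its special fibre is geometrically reduced and has at least two geometric components. Each is smooth, and any two meet exactly in the nonempty set of supersingular points.

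The component through $\infty$ is the Igusa curve $I_r/\mathbf F_p$. Let $\Sigma_r$ be its reduced supersingular divisor, and let $I_r^\circ=I_r\smallsetminus\Sigma_r$, an affine curve. The diamond operators preserve $I_r$ and make $I_r^\circ\to I_1^\circ$ a finite étale Galois cover with group $G_r$.

**(B) The lattices** (Grothendieck duality; see [2, §5]). The terms of (1) are finite free over $R_r$, and they are lattices in the Hodge sequence of $H^1_{\mathrm{dR}}(X_r/K_r)$. The sequence commutes with extension of the base ring. It admits pullback and trace along finite maps of such models, and these are the usual maps after inverting $p$. Serre duality gives $H_r^{\mathcal O}=\mathrm{Hom}_{R_r}(H_r^\omega,R_r)$, with $T^*$ adjoint to $T$.

**(C) Hecke operators** (classical; see [9, §11.3] for the integral maps). On differentials,
$$U\Bigl(\sum a_nq^n\,\frac{dq}q\Bigr)=\sum a_{pn}q^n\,\frac{dq}q .$$
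The Atkin–Lehner automorphism $w$ of $\mathcal X_r\otimes R_r[\mu_N]$ conjugates $U$ to $U^*$ and each diamond operator to its inverse.

The maps $\rho$ and $\sigma:\tau\mapsto p\tau$ extend to finite maps $\mathcal X_{r+1}\to\mathcal X_r\otimes R_{r+1}$. The trace $\rho_*$ commutes with $\Gamma$, the diamond operators and the $T^*$. Both $\rho$ and $\sigma$ factor through the degree $p$ quotient of $X_{r+1}$ by $\Delta_r/\Delta_{r+1}$. The two induced maps to $X_r$ are the two legs of the correspondence $U$, so
$$\rho_*\sigma^*=p\,U^*. \tag{2}$$

**(D) The Cartier operator** ([12, §10]). The rational differentials on a smooth curve over $\mathbf F_p$ carry an $\mathbf F_p$-linear operator $C$ that commutes with étale pullback. In any local parameter $t$ at any geometric point,
$$C\Bigl(\sum a_nt^n\,\frac{dt}t\Bigr)=\sum a_{pn}^{1/p}\,t^n\,\frac{dt}t .$$

**(E) The first Igusa curve** ([9, 10.13.11, 12.4.3, 12.8.2]). Let $\lambda$ be the Hodge bundle on $X=X_1(N)_{\mathbf F_p}$. The Kodaira–Spencer isomorphism gives $S_k(\Gamma_1(N);\mathbf F_p)=H^0(X,\lambda^{k-2}\otimes\Omega^1)$. The Hasse invariant is a section of $\lambda^{p-1}$ with simple zeros exactly at the supersingular points. The cover $I_1\to X$ is the Kummer cover obtained by adjoining a $(p-1)$-st root $a$ of it, and $a$ has $q$-expansion $1$.

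## 3. Differentials on the Igusa curve

Put $\Omega_r=H^0(I_r^\circ,\Omega^1)$.

**Lemma 1.** *For each $\eta\in\Omega_r$ the sequence $C^{n!}\eta$ is eventually constant. Its limit defines a $G_r$-equivariant idempotent $\varepsilon$ of $\Omega_r$. The image $W_r=\varepsilon\Omega_r$ lies in $H^0(I_r,\Omega^1(\Sigma_r))$ and is free over $\mathbf F_p[G_r]$ of rank $\dim W_1$.*

*Proof.* The space $\Omega_r$ is the union of the finite sets $F_m=H^0(I_r,\Omega^1((m+1)\Sigma_r))$ for $m\ge0$. By (D), $CF_m\subset F_{\lfloor m/p\rfloor}$. Hence, for large $n$, the restriction of $C^{n!}$ to $F_m$ is an idempotent independent of $n$, with image in $F_0$. It commutes with $G_r$ because $C$ does.

Write $G=G_r$. Since $I_r^\circ\to I_1^\circ$ is an étale $G$-cover of affine curves, there is a function $b$ on $I_r^\circ$ with $\sum_{g\in G}g(b)=1$. Let $G$ act on $\mathbf F_p[G]\otimes_{\mathbf F_p}\Omega_r$ through the first factor. The map
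$$\eta\longmapsto\sum_{g\in G} g\otimes b\cdot g^{-1}\eta$$
is a $G$-equivariant section of the action map $\mathbf F_p[G]\otimes\Omega_r\to\Omega_r$. So $\Omega_r$ is projective over $\mathbf F_p[G]$, and so is its direct summand $W_r$.

As $G$ is a $p$-group, $\mathbf F_p[G]$ is local. Thus $W_r$ is free, necessarily of rank $\dim W_r^G$. By étale descent, $W_r^G=\varepsilon(\Omega_r^G)=\varepsilon\Omega_1=W_1$. ∎

**Lemma 2.** $\dim W_1=d$.

*Proof.* By (E), every rational differential on $I_1$ is uniquely a sum $\sum_{k=3}^{p+1}a^{2-k}f_k$, where $f_k$ is a rational section of $\lambda^{k-2}\otimes\Omega^1$ on $X$. The summands are its eigencomponents under $\mathrm{Gal}(I_1/X)=\mathbf F_p^\times$. So the sum lies in $H^0(I_1,\Omega^1(\Sigma_1))$ if and only if every summand does.

Away from $\Sigma_1$ the cover is étale and $a$ is a unit, so there $a^{2-k}f_k$ is regular exactly when $f_k$ is. Above a supersingular point $x$ the ramification index is $p-1$ and $a$ has a simple zero. Hence $a^{2-k}f_k$ has order
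$$(p-1)\,\mathrm{ord}_xf_k+(p-2)-(k-2).$$
For $3\le k\le p+1$, this is at least $-1$ exactly when $\mathrm{ord}_xf_k\ge0$. We obtain an isomorphism
$$\bigoplus_{k=3}^{p+1}S_k(\Gamma_1(N);\mathbf F_p)\ \xrightarrow{\ \sim\ }\ H^0(I_1,\Omega^1(\Sigma_1)),\qquad (f_k)\mapsto\sum_k f_k(q)\,\frac{dq}q. \tag{3}$$
By (D) with $t=q$, it carries $U$ to $C$. Now take ordinary parts. ∎

## 4. From the Igusa curve to characteristic zero

In this section we fix $r$ and drop it from the notation. Let $\pi$ be a uniformizer of $R$; the residue field is $\mathbf F_p$. Write the special fibre as $Y=I\cup Z$, where $Z$ is the reduced union of the components other than $I$. Put $M=H^0(\mathcal X,\omega)$.

**Lemma 3.** *The image of the restriction map $M\to H^0(I^\circ,\Omega^1)$ contains $H^0(I,\Omega^1(\Sigma))$.*

*Proof.* By (A), $Y$ and $Z$ are geometrically reduced and connected, so $H^0(Y,\mathcal O)=H^0(Z,\mathcal O)=\mathbf F_p$. By constancy of the Euler characteristic, $H^0(Y,\omega_Y)$ therefore has dimension equal to the genus of the generic fibre. So the injection $M/\pi M\to H^0(Y,\omega_Y)$ is bijective.

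The scheme-theoretic intersection $D=I\cap Z$ is a divisor on $I$ with support $\Sigma$, so $D\ge\Sigma$. Since $Y$ is reduced, there is an exact sequence
$$0\to\mathcal O_I(-D)\to\mathcal O_Y\to\mathcal O_Z\to0 .$$
The last map is surjective on global sections, so $H^1(I,\mathcal O_I(-D))\to H^1(Y,\mathcal O_Y)$ is injective. Its Serre dual is a surjection
$$H^0(Y,\omega_Y)\twoheadrightarrow\mathrm{Hom}_Y(\mathcal O_I(-D),\omega_Y)=H^0(I,\Omega^1(D)).$$
This is the restriction map, because $\mathcal O_I(-D)\to\mathcal O_Y$ is the identity over $I^\circ$. ∎

Let $L\subset M\otimes K$ be the $R$-module of differentials whose $q$-expansion at $\infty$ has coefficients in $R$. It contains $M$, and it is $U$-stable by (C). It is finitely generated, because finitely many coefficients determine an element of $M\otimes K$.

**Proposition 4.** *We have $eM=eL$, and restriction to $I^\circ$ induces a $G$-equivariant isomorphism $eM/\pi eM\cong W$.*

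*Proof.* The scheme $\mathcal X\smallsetminus Z$ is smooth over $R$, with irreducible special fibre $I^\circ$. So every nonzero $f\in M\otimes K$ can be written as $\pi^nf_0$, where $f_0$ is regular on $\mathcal X\smallsetminus Z$ and has nonzero restriction to $I^\circ$. The $q$-expansion of $f_0$ is then integral and nonzero modulo $\pi$. Thus $f\in L$ if and only if $n\ge0$, and restriction defines a $G$-equivariant map
$$\mathrm{res}:L\to H^0(I^\circ,\Omega^1)\qquad\text{with kernel }\pi L .$$
Comparing the formulas in (C) and (D) gives $\mathrm{res}\circ U=C\circ\mathrm{res}$. Therefore
$$\mathrm{res}\circ e=\varepsilon\circ\mathrm{res}. \tag{4}$$
By Lemmas 1 and 3, $W\subset\mathrm{res}(M)$. Applying $\varepsilon$ and using (4), we get
$$W\ \subset\ \mathrm{res}(eM)\ \subset\ \mathrm{res}(eL)\ \subset\ W. \tag{5}$$
All these inclusions are therefore equalities. The kernel of $\mathrm{res}$ on $eL$ is $\pi eL$, so $eL/\pi eL\cong W$ and $eL=eM+\pi eL$. Nakayama's lemma gives $eM=eL$. ∎

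Both assertions of Proposition 4 appear in [3, §§3.3 and 5.3], where they are deduced from the formulas for $U^n$ on all components.

## 5. Proof of the Theorem

**Step 1: freeness.** *The modules $e^*H_r^\omega$, $e^*H_r^{\mathrm{dR}}$, $e^*H_r^{\mathcal O}$ are free over $R_r[G_r]$, of ranks $d$, $2d$, $d$.*

By Proposition 4 and Lemmas 1 and 2, $eH_r^\omega/\pi$ is free of rank $d$ over $\mathbf F_p[G_r]$. Lifting a basis gives a surjection $R_r[G_r]^d\to eH_r^\omega$ between free $R_r$-modules of equal rank. Hence $eH_r^\omega$ is free of rank $d$ over $R_r[G_r]$.

By (B), $e^*H_r^{\mathcal O}$ is the $R_r$-dual of $eH_r^\omega$. The regular representation is self-dual, so $e^*H_r^{\mathcal O}$ is also free of rank $d$.

After the finite free extension $R_r\subset R_r[\mu_N]$, the automorphism $w$ identifies $e^*H_r^\omega$ with $eH_r^\omega$, inverting the action of $G_r$. So $e^*H_r^\omega$ is a direct summand of a free $R_r[G_r]$-module. Since $R_r[G_r]$ is local, it is free, and comparing $R_r$-ranks shows that its rank is $d$.

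Finally, $e^*H_r^{\mathrm{dR}}$ is an extension of these two free modules, so it is free of rank $2d$.

**Step 2: control.** *Let $H_r$ be any one of the three terms of (1). Then $\rho_*$ induces an isomorphism*
$$e^*H_{r+1}\otimes_{R_{r+1}[G_{r+1}]}R_{r+1}[G_r]\ \xrightarrow{\ \sim\ }\ e^*H_r\otimes_{R_r}R_{r+1}.$$

By Step 1 both sides are free of the same rank, so it suffices to prove surjectivity. Let $P=\Delta_r/\Delta_{r+1}$, a group of order $p$, and let $x$ lie in the target. The element $e^*\sigma^*x\in e^*H_{r+1}$ is $P$-invariant. By Step 1, $e^*H_{r+1}$ is free over $R_{r+1}[P]$, so every invariant element is a norm:
$$e^*\sigma^*x=\sum_{\delta\in P}\delta y\qquad\text{for some }y\in e^*H_{r+1}.$$
Apply $\rho_*$. By (2), the left side becomes $p\,U^*x$. The right side becomes $p\,\rho_*y$. There is no $p$-torsion, so $\rho_*y=U^*x$. Since $U^*$ is invertible on the target, $\rho_*$ is surjective.

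**Step 3: passage to the limit.** Put $E_r=e^*H_r\otimes_{R_r}R_\infty$. This is a finite free module over the local ring $R_\infty[G_r]$, of rank independent of $r$. By Step 2 and Nakayama's lemma, every basis of $E_r$ lifts to a basis of $E_{r+1}$.

Choose such a compatible sequence of bases. It is a $\Lambda_{R_\infty}$-basis of $e^*H_\infty=\varprojlim E_r$, which is therefore free of the stated rank. The projection
$$e^*H_\infty\otimes_{\Lambda_{R_\infty}}R_\infty[G_r]\to E_r$$
takes a basis to a basis, so it is an isomorphism.

The limit sequence is exact because the transition maps on its left-hand term are surjective. All maps in the Theorem are induced by (1) and $\rho_*$, so they commute with $\Gamma$ and the $T^*$. ∎

## 6. Tame level $N\le4$

The assumption $N\ge5$ served only to provide a fine compactified moduli scheme for (A), (B) and (3). For $N\le4$ these follow by taking invariants under a group of order prime to $p$.

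Let $n=3$ if $N=3$, and let $n=4$ otherwise. The group $Q=\Gamma_1(N)/\Gamma(n)$ has order $48,16,3,4$ for $N=1,2,3,4$. Since $p\nmid N$ and $Np>4$, both $n$ and $|Q|$ are prime to $p$.

Adjoin $\mu_n$ to the base, which is an unramified extension. Let $\mathcal X_r'$ be the model with tame level $\Gamma(n)$ and fixed Weil pairing. This is a fine moduli scheme. Facts (A) and (B) and the proof of (3) apply to it, with parameter $q^{1/n}$. The group $Q$ acts on the tame level structure, commutes with $G_r$, and preserves each component of the special fibre. The quotient $\mathcal X_r'/Q$ is the base change of $\mathcal X_r$.

*Facts (A) and (B).* Taking $Q$-invariants is exact and commutes with base change. This gives (B) and the description of the special fibre in (A). The stabilizer of $\infty$ acts by $q^{1/n}\mapsto\zeta q^{1/n}$ with $\zeta\in\mu_n$, so $q$ is a parameter on the quotient. The action of $G_r$ on the ordinary part of the Igusa curve remains free. Indeed, if $\delta z=hz$ for an ordinary point $z$ upstairs, with $\delta\in G_r$ and $h\in Q$, then $\delta^{|Q|}$ fixes $z$, so $\delta=1$.

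*The isomorphism (3).* On a tame Galois cover of smooth curves, an invariant differential is regular (respectively, has at most a simple pole) above a point exactly when it is the pullback of a differential with that property. So taking $Q$-invariants in (3) at level $\Gamma(n)$ gives (3) at level $\Gamma_1(N)$ over $\mathbf F_p(\mu_n)$. It descends to $\mathbf F_p$ because it is given by $q$-expansions.

The rest of §§3–5 applies unchanged. This proves the Theorem in all cases.
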